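# A short proof of Ikehata's travel-time formulas for the heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikehata proved three formulas that recover an unknown interface or boundary in a rod from one temperature–flux pair observed for a finite time. We derive all three from one integration by parts and one elementary lemma. The argument needs no regularity of the conductivity. The boundary formula therefore extends from layered and $C^2$ conductivities to all measurable conductivities bounded between positive constants.

## 1. Known results and what is new

For a conductivity $\gamma$, put
$$L(x)=\int_0^x\gamma(\xi)^{-1/2}\,d\xi .$$
Ikehata's enclosure method builds an *indicator function* from the temperature and heat flux at $x=0$. Its exponential decay rate is the round-trip travel time $2L(x_*)$ to the unknown point $x_*$.

Ikehata proved this in [2] for a homogeneous rod. In [1] he proved it in three further settings. Each proof there compares the truncated Laplace transform of the temperature with the solution of an auxiliary boundary value problem. It estimates their difference and then analyses the auxiliary solution by a method specific to the setting.

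| Result in [1] | Unknown | Method in [1] |
|---|---|---|
| Theorem 2.1 | interface between two materials | explicit solution of a $4\times4$ transmission system |
| Theorem 2.3 | Robin boundary, layered $\gamma$ | asymptotics of products of transfer matrices |
| Theorem 2.5 | Robin boundary, $\gamma\in C^2$ | Liouville transform and an asymptotic fundamental system |

I know of no other proofs of these theorems. The later energy method of Ikehata and Kawashita [3] works in three dimensions. It uses a real parameter and a homogeneous background, whereas [1] also requires complex parameters and variable backgrounds.

**What is new.** Section 3 gives one short proof of all three theorems. It uses none of the methods in the table and no energy estimate for a remainder. We test the heat equation against a single solution of an ordinary differential equation, started at the far end of the rod. The main term of the indicator is then a Wronskian divided by the flux of that solution. In the boundary problem these have sizes roughly $e^{-\kappa L}$ and $e^{\kappa L}$, where $\kappa$ is the large parameter. This explains the factor 2.

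The result is also stronger than that of [1]. In the boundary problem $\gamma$ need only be measurable. In both problems, the polynomial lower bound on the transformed flux is relaxed to a subexponential one, and the parameter need not follow a particular curve.

**Credit.** The indicator and the formulas are Ikehata's. The monotone quantity in Section 3.1 is the usual one from Weyl–Titchmarsh theory. The growth rate in the Lemma is classical in spectral theory: see Bennewitz [4], and the Krein–de Branges type formula in Romanov [5, §6]. The device of diagonalizing a smooth approximation of a rough system also comes from that subject. I claim no novelty for these ingredients, and everything needed about them is proved below.

## 2. Statement

Throughout, $\gamma$ is measurable and bounded above and below by positive constants.

**The temperature.** As in [1], $u$ is a variational solution of
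$$u_t=(\gamma u_x)_x\quad\text{in }(0,a)\times(0,T),\qquad u(\cdot,0)=0,$$
whose boundary fluxes $f=\gamma u_x|_{x=0}$ and $g=\gamma u_x|_{x=a}$ lie in $L^2(0,T)$. Thus $u\in L^2(0,T;H^1)\cap C([0,T];L^2)$, and
$$\frac{d}{dt}\int_0^a u\varphi\,dx+\int_0^a\gamma u_x\varphi'\,dx=g\,\varphi(a)-f\,\varphi(0)\qquad\text{for all }\varphi\in H^1(0,a).\tag{1}$$

**The parameter.** The complex number $k$ runs through a family along which $\kappa=\operatorname{Re}k\to+\infty$. All estimates are for large $\kappa$, with constants independent of $k$. We write $A\asymp B$ if $A/B$ lies between positive constants. Put
$$\widehat h=\int_0^Te^{-k^2t}h(t)\,dt,\qquad F=\widehat f,\qquad U=\widehat{u(0,\cdot)}.$$

**The indicator.** We write the equation $(\gamma y')'=k^2y$ as a system for $Y=(y,p)$:
$$y'=-kp/\gamma,\qquad p'=-ky.\tag{2}$$
Solutions are Lipschitz and are determined by their value at one point. In particular, a nonzero solution vanishes nowhere.

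Given a solution $Z=(\psi,q)$ of (2), set $v=e^{-k^2t}\psi(x)$. Ikehata's indicator is
$$I=\int_0^T\big(\gamma u_x\,v-\gamma v_x\,u\big)\big|_{x=0}\,dt=\psi(0)F+k\,q(0)U.\tag{3}$$

Suppose $\gamma$ is given on $[0,M]$, where $M\ge a$. Call a family of solutions $Z$ on $[0,M]$ a *probe* if
$$|Z(0)|=e^{o(\kappa)}\qquad\text{and}\qquad q(M)/\psi(M)\ \text{ tends to a limit in }(0,\infty).$$
Probes always exist and can be built without knowing $a$: solve (2) with $Z(M)=(1,1)$ and divide by $|Z(0)|$.

**Theorem.** *Consider either of the following situations.*

**(A) Boundary.** *We have $g+\rho\,u(a,\cdot)=0$ for a constant $\rho\ge0$, and $Z$ is a probe. Put $x_*=a$.*

**(B) Interface.** *We have $\gamma=\gamma_1$ on $(0,b)$ and $\gamma=\gamma_2$ on $(b,a)$, with $0<b<a$ and constants $\gamma_1\ne\gamma_2$. Take $Z=(1,\sqrt{\gamma_1})\,e^{-kx/\sqrt{\gamma_1}}$ on $[0,b]$. Put $x_*=b$ and $d=(a-b)/\sqrt{\gamma_2}$, and suppose that*
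$$|\widehat g/F|\;e^{\kappa(L(b)-d)}\to0.\tag{4}$$

*In both situations, assume that*
$$|F|=e^{o(\kappa)}\qquad\text{and}\qquad\liminf\frac{T\operatorname{Re}(k^2)}{\kappa}>2L(x_*).\tag{5}$$
*Then*
$$\lim\frac{\log|I|}{\kappa}=-2L(x_*).$$

The second condition in (5) gives $\operatorname{Re}(k^2)>0$ for large $\kappa$. Hence $|k|\le\sqrt2\,\kappa$ and $|F|\le\|f\|_{L^1}$. So the first condition in (5) is only a lower bound on $|F|$.

## 3. Proof

### 3.1 The size of a solution

For a solution $Y=(y,p)$ of (2), put $J=\operatorname{Re}(y\bar p)$. Then
$$J'=-\kappa\big(|y|^2+|p|^2/\gamma\big)\le0.\tag{6}$$

**Lemma.** *Let $\kappa\to\infty$ with $|k|\le\sqrt2\,\kappa$. For each $k$, let $Y$ be a nonzero solution of (2) on $[0,\ell]$ with $J(\ell)\ge0$. Then:*

*(i) $|Y(x)|=|Y(0)|\,e^{-\kappa L(x)+o(\kappa)}$, uniformly on $[0,\ell]$;*

*(ii) $|p(x)|\asymp|Y(x)|$ for each fixed $x<\ell$.*

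*Proof.* (i) Fix $\varepsilon>0$. By mollification, choose $s\in C^1[0,\ell]$ that obeys the same positive upper and lower bounds as $\gamma^{-1/2}$ and satisfies $\|s-\gamma^{-1/2}\|_{L^1}\le\varepsilon$. Put $P=y+sp$. By (2),
$$P'=-ksP+\big(s'+k(s^2-\gamma^{-1})\big)\,p.\tag{7}$$
By (6), $J\ge0$ on $[0,\ell]$. So there is no cancellation in $P$:
$$|P|^2=|y|^2+s^2|p|^2+2sJ\asymp|Y|^2.\tag{8}$$
We may therefore divide (7) by $P$, which gives
$$\big|P'/P+k\gamma^{-1/2}\big|\le C\big(|s'|+\kappa\,|s-\gamma^{-1/2}|\big).$$
The constants here and in (8) depend only on the bounds for $\gamma$. Take real parts, integrate over $[0,x]$ and use (8) again:
$$\Big|\log\frac{|Y(x)|}{|Y(0)|}+\kappa L(x)\Big|\le C\big(1+\|s'\|_{L^1}+\varepsilon\kappa\big).$$
Divide by $\kappa$, let $\kappa\to\infty$, and then let $\varepsilon\to0$.

(ii) By (2) and (6), $\big|(|Y|^2)'\big|\le C\kappa|Y|^2\le-C_1J'$. Integrating over $[x,\ell]$ and using $J(\ell)\ge0$ gives
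$$|Y(x)|^2-|Y(\ell)|^2\le C_1J(x)\le C_1|Y(x)|\,|p(x)|.$$
By (i), $|Y(\ell)|=o(|Y(x)|)$, and (ii) follows. ∎

### 3.2 One integration by parts

In case (B), set $\rho=0$. In both cases, let $Y=(y,p)$ be the solution of (2) on $[0,a]$ with
$$Y(a)=(1,\rho/k).$$
By (2),
$$\int_0^a\gamma u_xy'\,dx=-k\int_0^au_xp\,dx=-k\,[up]_0^a-k^2\int_0^auy\,dx.$$
So (1) with $\varphi=y$ reads
$$\Big(\frac d{dt}-k^2\Big)\int_0^auy\,dx=\big(g+\rho\,u(a,\cdot)\big)-y(0)f-k\,p(0)\,u(0,\cdot).$$
Let $G$ be the transform of $g+\rho\,u(a,\cdot)$. Thus $G=0$ in case (A) and $G=\widehat g$ in case (B). Multiply by $e^{-k^2t}$ and integrate over $(0,T)$:
$$R:=e^{-k^2T}\int_0^au(x,T)\,y(x)\,dx=G-y(0)F-k\,p(0)U.$$
Eliminating $U$ between this equation and (3) gives the exact identity
$$p(0)\,I=FW+q(0)\,(G-R),\qquad W=\psi p-qy.\tag{9}$$
Here $W$ is evaluated at $0$. Both $Y$ and $Z$ solve (2) on $[0,x_*]$, so $W'=0$ there, and we may evaluate $W$ at $x_*$ instead.

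The Lemma applies to $Y$ on $[0,a]$, because $J(a)=\rho\kappa/|k|^2\ge0$. Since $|Y(a)|\to1$, it gives
$$|p(0)|=e^{\kappa L(a)+o(\kappa)},\qquad\max_{[0,a]}|y|\le|p(0)|\,e^{o(\kappa)}.\tag{10}$$
Also $|q(0)|\le e^{o(\kappa)}$ and $u(\cdot,T)\in L^2$. Hence $|q(0)R/p(0)|\le e^{-T\operatorname{Re}(k^2)+o(\kappa)}$. By (5) and (9), there is $\eta>0$ such that
$$I=\frac{FW+q(0)G}{p(0)}+O\big(e^{-\kappa(2L(x_*)+\eta)}\big).\tag{11}$$
It remains to show that the fraction in (11) has modulus $e^{-2\kappa L(x_*)+o(\kappa)}$.

### 3.3 The Wronskian

**Case (A).** Here $G=0$ and $W=\rho\psi(a)/k-q(a)$.

A probe satisfies $\operatorname{Re}(\psi\bar q)(M)>0$ for large $\kappa$, so the Lemma applies to $Z$ on $[0,M]$. We have $|q(a)|\asymp|Z(a)|$, by (ii) if $a<M$ and by the definition of a probe if $a=M$. Since $\rho/k\to0$, this and (i) give
$$|W|\asymp|Z(a)|=e^{-\kappa L(a)+o(\kappa)}.$$
By (5) and (10), the fraction has modulus $e^{-2\kappa L(a)+o(\kappa)}$.

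**Case (B).** Since $\gamma=\gamma_2$ on $(b,a)$ and $Y(a)=(1,0)$, we have $Y(b)=(\cosh kd,\ \sqrt{\gamma_2}\sinh kd)$. Thus
$$W=e^{-kL(b)}\big(\sqrt{\gamma_2}\sinh kd-\sqrt{\gamma_1}\cosh kd\big)=\tfrac12\big(\sqrt{\gamma_2}-\sqrt{\gamma_1}+o(1)\big)\,e^{k(d-L(b))}.$$
As $\gamma_1\ne\gamma_2$, condition (4) says exactly that $q(0)G=o(|FW|)$. By (5), (10) and $L(a)=L(b)+d$, the fraction has modulus $e^{-2\kappa L(b)+o(\kappa)}$.

This proves the Theorem. ∎

## 4. The theorems of [1] as special cases

Put $k=-z$. Ikehata uses the parameter
$$z=-c\tau\Big(1+i\sqrt{1-\tfrac1{c^2\tau}}\Big),\qquad\text{for which}\quad\kappa=c\tau,\quad\operatorname{Re}(k^2)=\tau,\tag{12}$$
where $c>0$ is fixed and $\tau\to\infty$. In Theorem 2.5(2) he uses instead
$$z=-\tau,\qquad\text{for which}\quad\kappa=\tau,\quad\operatorname{Re}(k^2)=\tau^2.\tag{13}$$

He always assumes $|F|\ge C\tau^\mu$ for large $\tau$, with $C>0$ and $\mu\in\mathbb R$. This gives the first condition in (5).

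For (12), the second condition in (5) reads $T>2cL(x_*)$. It follows from his hypotheses, which require this inequality with an a priori upper bound in place of $L(x_*)$. For (13), the second condition holds for every $T>0$.

The conclusion of the Theorem becomes
$$\lim_{\tau\to\infty}\frac{\log|I|}{\tau}=-2cL(x_*)\ \ \text{for (12)},\qquad\lim_{\tau\to\infty}\frac{\log|I|}{\tau}=-2L(x_*)\ \ \text{for (13)}.$$
These are his formulas. It remains to check that his choices of $\psi$ are covered. We also prove that these functions exist, so that nothing is borrowed from [1].

**Theorem 2.1 of [1].** This is case (B) with (12). His function is $\psi=e^{zx/\sqrt{\gamma_1}}$, and his hypothesis (2.4) is (4).

**Theorem 2.3 of [1].** Here $\gamma=\gamma_j$ on $(b_{j-1},b_j)$, where $0=b_0<\dots<b_m=a$. His $\psi$ is the solution that is a multiple of $e^{-kx/\sqrt{\gamma_m}}$ in the last layer and equals
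$$Ae^{-kx/\sqrt{\gamma_1}}+Be^{kx/\sqrt{\gamma_1}}\qquad\text{with }A=1$$
in the first layer.

Take any nonzero solution of the required form in the last layer. It has $q(a)/\psi(a)=\sqrt{\gamma_m}$, so $J(0)>0$ by (6). Then (8), with $s=\gamma_1^{-1/2}$, gives
$$|2A|=|\psi(0)+q(0)/\sqrt{\gamma_1}|\asymp|Z(0)|.$$
So exactly one multiple of this solution has $A=1$, and for that multiple $|Z(0)|\asymp1$. It is a probe on $[0,a]$, and case (A) applies.

**Theorem 2.5 of [1].** Here $\gamma\in C^2[0,M]$. His $\psi$ is any solution with the Liouville–Green asymptotics
$$\psi=\gamma^{-1/4}e^{-kL}\big(1+O(|k|^{-1})\big),\qquad q=\gamma^{1/4}e^{-kL}\big(1+O(|k|^{-1})\big),\tag{14}$$
uniformly on $[0,M]$. Evaluating (14) at $0$ and at $M$ shows that $Z$ is a probe. Case (A) gives both parts of his theorem.

The existence of a solution satisfying (14) is classical. For the parameters (12) and (13) it also follows from (7), as follows. Start from $Z(M)=(1,\sqrt{\gamma(M)})$, and put
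$$s=\gamma^{-1/2},\qquad\beta=\frac{s'}{2s},\qquad P=\psi+sq,\qquad r=\frac{\psi-sq}{\psi+sq}.$$
Since $J\ge0$, we have $P\ne0$ and $|r|\le1$. Formula (7), applied with $s$ and with $-s$, gives
$$P'/P=-ks+\beta(1-r),\qquad r'=2ksr-\beta(1-r^2),\qquad r(M)=0.$$
Hence
$$r(x)=\int_x^Me^{-2k(L(\xi)-L(x))}\,\beta(\xi)\big(1-r(\xi)^2\big)\,d\xi=O(1/\kappa).$$
Rescale $Z$ so that $P(0)=2\gamma(0)^{-1/4}$. Integrating $P'/P$ gives $P=2\gamma^{-1/4}e^{-kL}(1+O(1/\kappa))$. Now (14) follows from $\psi=P(1+r)/2$, $q=P(1-r)/(2s)$ and $\kappa\asymp|k|$.
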